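# Provable Trust in the Quantum Supply Chain from One Honest Control Line

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum computers are assembled from the parts of many suppliers, any of whom may try to steal or corrupt a computation. Supply chain studies have listed these threats. Unconditionally secure protocols counter them, provided that some secret quantum operations run undisturbed. A compromised part inside the machine, however, can act while a gate is in progress. We show that one well-timed pulse then leaks information about the user's circuit, and we give a defense against arbitrary Hamiltonians acting at all times. It needs a trusted classical computer and one honest control line, to which the machine couples at most $\lambda$ times as strongly as specified. For $\lambda<2$, a single pulse with a random number of extra turns prepares a secret qubit with zero security error and optimal mean-square area. For $\lambda\ge2$, zero error is impossible, but $O(\lambda^4\log^2(1/\varepsilon))$ pulses achieve error $\varepsilon$, and $\Omega(\lambda^2)$ are necessary. Every finite $\lambda$ therefore permits private and verified quantum computation without computational assumptions.

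**Keywords:** Quantum Supply Chain, Control Electronics, Pulse-Level Attacks, Remote State Preparation, Verification

## 1 Introduction

A quantum computer depends on refrigerators, waveform generators, readout chains, firmware and calibration services, often from different companies. Das, Chatterjee and Ghosh [1] mapped this supply chain and described how it enables theft of Intellectual Property (IP), tampering and loss of Quality of Service (QoS). They observed that classical chip design has methods for building trust from untrusted parts, and they called for quantum counterparts. Their defenses were qualitative. Later work has added threat models [2], reference architectures [3], pulse-level attacks [4] and trusted hardware inside the refrigerator [5].

The strongest guarantees come from delegated computation. A fully classical user can verify a quantum computer under computational assumptions [6, 7]. Without such assumptions, it suffices to prepare secret single qubits [8, 9]. Trusted rotations of a qubit give privacy [10], and Kashefi, Leichtle, Music and Ollivier [11] showed that trusted rotations and bit flips also give verification. These designs are compared in [12]. Other work uses attenuated lasers [13, 14] or two non-orthogonal states [15], or seeks secret-independent preparation through calibration [16]. Kapourniotis et al. [17] allow each trusted operation to be fully compromised with some probability. They leave open the case of coherent leakage that is present in every operation.

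These models place the trusted device in a separate laboratory, or treat its successful operations as indivisible. Inside one machine, a gate is a pulse of finite duration, and other suppliers' parts act on the same qubit while it runs. They may also expose extra levels or extra qubits to the pulse, much as in optical Trojan-horse attacks [18]. Table 1 summarizes the difference.

**Table 1: Assumptions behind unconditional privacy and verification**

| Work | Trusted element | Adversary acts during the secret operation | Leakage tolerated |
|---|---|---|---|
| [11] | Rotation and bit flip on exactly one qubit | No | None |
| [13, 14] | Attenuated laser source | No | Extra photons in some pulses |
| [17] | Preparations and gates | Only in randomly compromised operations | All or nothing, at random |
| This paper | One classical line with bounded coupling | Yes, in every pulse | Coherent, in every pulse |

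**Contributions:** We model an untrusted supply chain at the Hamiltonian level (Section 2). We attack ordinary pulses and determine exactly what a suitably randomized pulse exposes (Section 3). We give a perfectly secure protocol for $\lambda<2$, a protocol with exponentially small error for every finite $\lambda$, and a protocol that tolerates arbitrary coherent faults of constant size (Section 4). The last one answers the question of [17] for state preparation with continuous angles. We then derive end-to-end security and prove lower bounds, which show that the threshold $\lambda=2$ and our pulse area are optimal (Section 5). To our knowledge, these are the first unconditional guarantees of privacy and verification against an adversary with unrestricted control during every secret operation.

## 2 General Architecture of an Untrusted Quantum Computer

We write $Z(a)=\mathrm{diag}(1,e^{ia})$ and $|+_a\rangle=Z(a)|+\rangle$, and $\Theta$ for the eight multiples of $\pi/4$ modulo $2\pi$.

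### 2.1 Integrator, Controllers and Machine

The *integrator* is a trusted classical computer that holds the user's computation. It has private links to $m\ge1$ *controllers* from different suppliers. Given a real number $a$, a controller emits a pulse of area $a$. At least one fixed controller is honest and keeps its areas secret. The integrator need not know which one.

Everything else is the *machine*: the processor, refrigerator, readout, other gate electronics, firmware, back-end compiler and scheduler. One computationally unbounded adversary runs the machine and the remaining controllers. Malformed messages are replaced by defaults.

### 2.2 Control Lines

Honest pulses are issued one at a time, and the integrator exchanges no messages during a pulse. While a pulse of area $a$ is on, the machine evolves under

$$H(t)=H_0(t)-a\,G(t),\qquad 0\le G(t)\le w(t)I,\qquad \int w(t)\,dt\le\lambda. \tag{1}$$

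The adversary chooses the Hilbert space and the bounded, piecewise continuous operators $H_0$ and $G$, without knowing $a$. There is no limit on the strength of $H_0$, and instantaneous unitaries may be inserted. Measurement and feedback are included by purification. Adding a multiple of $I$ to $G$ changes only a global phase, so (1) restricts only the spectral width of the coupling. We denote the resulting unitary by $U(a)$.

An honest machine has $H_0=0$ and $G(t)=w(t)|1\rangle\langle1|$ with $\int w=1$, so that $U(a)=Z(a)$. The known bound $\lambda\ge1$ thus measures the available coupling relative to the specified one. For example:

- Crosstalk of relative strengths $c_j$ onto other two-level qubits gives $\lambda=1+\sum_j|c_j|$.
- Coupling to the number operator of a $q$-level device gives $\lambda=q-1$.
- A phase modulator that admits at most $L$ photons gives $\lambda=L$.

### 2.3 Security Goal

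Ideal *remote state preparation* (RSP) takes an angle $\alpha\in[0,2\pi)$ from the integrator and gives the machine one copy of $|+_\alpha\rangle$. A protocol realizes RSP with error $\varepsilon$ if the following hold in trace distance for every $\alpha$.

**Correctness:** An honest machine ends within $\varepsilon$ of $|+_\alpha\rangle$.

**Security:** A simulator that holds one copy of $|+_\alpha\rangle$, but not $\alpha$, can replace the integrator and the honest controller. The final state of any adversary, including any reference system, changes by at most $\varepsilon$.

Formally, the adversary submits its register and a description of its evolution to the line. A simulator may therefore apply $U(a)$ with $a$ in superposition. This is the composable notion of [19], under which errors add. We use the following published result.

**Fact 1** ([9, Section 2]; see also [11]). *Let a BQP computation be given as a measurement pattern on a graph with vertex set $V$. There is an efficient protocol that uses $N|V|$ ideal RSP calls with angles in $\Theta$, and otherwise only classical communication. It composably realizes the following service with error $\eta(N)$ negligible in $N$. The machine learns only the public parameters (class of computations, graph, test family and measurement order) and may force an abort. Otherwise the integrator obtains the correct result.*

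It therefore suffices to realize RSP under (1).

## 3 IP Exposure Through Control Pulses

**Exposure from ordinary pulses:** In blind computation [8], a secret measurement angle $\chi\in\Theta$ is sent as $\delta=\chi+\theta+c\pi$. Here $\theta\in\Theta$ and the bit $c$ are uniform, and the machine should hold $|+_\theta\rangle$.

**Proposition 1.** *Suppose $Z(\theta)$ is applied to $|+\rangle$ by a pulse whose area $a\equiv\theta$ is one of eight fixed consecutive multiples of $\pi/4$. Even for $\lambda=1$, one injected $X$ gate makes the adversary's views for $\chi=0$ and $\chi=\pi/2$ differ in trace distance by $\sin(\pi/8)/\sqrt2>0.27$.*

*Proof.* Apply $X$ when three quarters of the envelope has passed. The result is $Z(a/4)XZ(3a/4)|+\rangle\propto|+_{-a/2}\rangle$. The message $\delta$ is uniform for both values of $\chi$. Given $\delta$ and $\chi$, the area is equally likely to be $a_1$ or $a_1+\pi$, where $a_1$ is one of the first four values. The Bloch vector, written as a complex number, is then $e^{-ia_1/2}(1-i)/2$. Changing $\chi$ moves $a_1$ by $\pm\pi/2$, which rotates this vector of length $1/\sqrt2$ by $\pi/4$. The trace distance is half the length of the chord. ∎

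The secret bit flip of [11] does not help, because it precedes the rotation and fixes $|+\rangle$. The attack lies outside the model of that paper.

**Exposure from wound pulses:** An honest qubit is unaffected by extra full turns, but the attack above is sensitive to them. A *wound pulse* of bandwidth $\beta>0$ has a random area with density

$$p_\beta(a)=\frac{4\pi\beta\cos^2(\beta a/2)}{(\pi^2-\beta^2a^2)^2}. \tag{2}$$

Direct integration gives $p_\beta=|g|^2$, where

$$g(a)=\frac1{\sqrt{2\pi}}\int_0^\beta\hat g(\omega)e^{i\omega a}\,d\omega,\qquad \hat g(\omega)=\sqrt{2/\beta}\,\sin(\pi\omega/\beta).$$

By Plancherel's theorem, $p_\beta$ is normalized and $\mathbb E\,a^2=\|\hat g'\|_2^2=\pi^2/\beta^2$. This window, and the band limitation used below, are familiar from phase estimation [20].

Each controller applies an independent wound pulse to the same qubit, in the way that rotations are added in multi-client protocols [11, 21]. The integrator keeps only the total area modulo $2\pi$, called the *angle* $\theta$. We count pulses per controller.

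A *rotor* is a system with orthonormal basis $|n\rangle$, $n\in\mathbb Z$, and we call $n$ its *charge*. Its *phase measurement* is the POVM $|e_\theta\rangle\langle e_\theta|\,d\theta/2\pi$, where $\langle e_\theta|=\sum_ne^{in\theta}\langle n|$.

**Lemma 1.** *A simulator can replace a wound pulse by an operation that leaves it holding a rotor. Measuring the rotor's phase reproduces exactly the joint state of $\theta$ and the machine. This holds for any measurable family of isometries $U(a)$. If $U$ has the form (1) and $\lambda+\beta\le L+1$ for an integer $L$, the charge lies in $\{0,\dots,L\}$.*

*Proof.* First let $m=1$. The simulator prepares a register with wave function $g$ and applies $U(a)$ controlled on it. A purified input $\psi$ becomes $F(a)=g(a)U(a)\psi$. The simulator Fourier transforms the register and writes the frequency as $n+\kappa$, with $n\in\mathbb Z$ and $\kappa\in[0,1)$. It keeps $n$ as the rotor and discards $\kappa$. This is Zak's decomposition [22].

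Put $f_\kappa(\theta)=\sum_ne^{in\theta}\hat F(n+\kappa)$. For $\ell\in\mathbb Z$, Fourier inversion in $L^2$ gives

$$F(\theta+2\pi\ell)=\frac1{\sqrt{2\pi}}\int_0^1e^{2\pi i\kappa\ell}\,e^{i\kappa\theta}f_\kappa(\theta)\,d\kappa.$$

Parseval's identity in $\ell$ yields

$$\sum_\ell|F(\theta+2\pi\ell)\rangle\langle F(\theta+2\pi\ell)|=\frac1{2\pi}\int_0^1|f_\kappa(\theta)\rangle\langle f_\kappa(\theta)|\,d\kappa.$$

The left side is the real unnormalized state for angle $\theta$, and the right side is the simulated one.

For the charge bound, approximate $U(a)$ by a Trotter product over time slices $J$. The factors that depend on $a$ are $\exp(ia\int_JG)$. By the spectral theorem, each contains only frequencies in $[0,\int_Jw]$. Frequencies add under multiplication, so $g$ times the product has Fourier support in $[0,\lambda+\beta]$. The products converge for each $a$. After multiplication by $g$, they converge in $L^2$ by dominated convergence. Hence $\hat F$ is supported in $[0,L+1]$, and $0\le n\le L$.

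For $m>1$, the simulator draws the other areas itself and hands them to the adversary. If their sum is $a'$, it applies $e^{-ina'}$ to the rotor. This shifts the phase by $a'$ and preserves the charge. ∎

**Exposure after fusion:** Given $|+_\varphi\rangle|+_\theta\rangle$, apply a CNOT from the first qubit to the second and measure the second in the computational basis. The first becomes $|+_{\varphi\pm\theta}\rangle$, with a known and uniformly random sign. Repeating this known gadget [23, 9, 17] *fuses* $k$ qubits into one. The machine reports the signs $s\in\{\pm1\}^k$, and the integrator keeps only $\varphi=\sum_js_j\theta_j \bmod 2\pi$. A dishonest machine may report any $s$.

**Lemma 2.** *Fix $s$. Measuring the phases of $k$ rotors and keeping only $\varphi$ is equivalent to the following procedure. Measure which line $\{\mathbf n_0+ts:t\in\mathbb Z\}$ contains the charge vector, regard $t$ as the charge of a single rotor, and measure that rotor's phase. The base point $\mathbf n_0$ of each line is arbitrary.*

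*Proof.* A POVM on the circle is determined by its Fourier coefficients. For one rotor and $j\in\mathbb Z$,

$$\int e^{ij\theta}|e_\theta\rangle\langle e_\theta|\,\frac{d\theta}{2\pi}=\sum_n|n+j\rangle\langle n|.$$

So the $j$-th coefficient of the POVM for $\varphi$ translates the charge vector by $js$. This translation preserves each line and sends $t$ to $t+j$. It is therefore also the $j$-th coefficient of the second procedure. ∎

A rotor has *gap* $d\ge1$ if its charge lies in $\{0,d\}$. Suppose the charge vector is confined to a known set that meets each line in at most two points. Lemma 2 then leaves a rotor whose gap is known to the simulator. If the line has only one point in the set, we take $d=1$.

**Exposure from the final message:** To turn $|+_\varphi\rangle$ into $|+_\alpha\rangle$, the integrator draws a uniform bit $b$ and sends the *correction* $(b,\Delta)$, where $\Delta=\alpha-(-1)^b\varphi \bmod 2\pi$. The machine applies $Z(\Delta)X^b$. The next lemma is a teleportation argument, related to the reductions in [11, 24]. Here the bit flip is public and is performed by the untrusted machine.

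**Lemma 3.** *If $\varphi$ is the phase of a gap-1 rotor and is used nowhere else, the correction can be simulated exactly from one copy of $|+_\alpha\rangle$.*

*Proof.* Let $|\Phi_{b,\Delta}\rangle=|0,b\rangle+e^{i\Delta}|1,1-b\rangle$. The operators $|\Phi_{b,\Delta}\rangle\langle\Phi_{b,\Delta}|\,d\Delta/2\pi$ form a POVM on two qubits. The simulator applies it to the copy and the rotor, and sends the outcome. Contracting $\langle\Phi_{b,\Delta}|$ with $|+_\alpha\rangle$ gives

$$\big(\langle b|+e^{i(\alpha-\Delta)}\langle1-b|\big)/\sqrt2.$$

Up to a phase, this is $\langle e_\varphi|/\sqrt2$ with $\varphi=(-1)^b(\alpha-\Delta)$. The induced POVM on the rotor is thus the one obtained by measuring $\varphi$, drawing $b$ and computing $\Delta$. ∎

## 4 Coupling Regimes & Their Defenses

We use the gentle measurement lemma [25] in the following form. If a projective test fails with probability at most $\eta$, then performing it and giving up on failure changes the state by at most $2\sqrt\eta$ in trace distance.

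### 4.1 Coupling Below Two

**Theorem 1.** *Let $\lambda<2$. Apply one wound pulse of bandwidth $2-\lambda$ to $|+\rangle$ and send the correction. This realizes RSP with zero error. The root-mean-square pulse area is $\pi/(2-\lambda)$.*

*Proof.* Correctness is immediate. Lemma 1 with $L=1$ gives a gap-1 rotor, and Lemma 3 simulates the correction. ∎

At $\lambda=1$, the root-mean-square area is only $\sqrt3$ times that of a pulse drawn uniformly from $[-\pi,\pi]$. No extra qubits are needed.

### 4.2 Arbitrary Finite Coupling

When $\lambda\ge2$, the adversary can take several copies of every state, or take $|+_{2\theta}\rangle$ in place of $|+_\theta\rangle$. We can no longer assume that any pulse is ideal. The protocol below uses random discarding to remove the extra copies, and a test to exclude multiplied angles. All pulses have bandwidth 1, and $k$ and $r$ are positive integers.

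1. **Block.** Repeat the following $k$ times. Two fresh $|+\rangle$ qubits each receive a wound pulse. The integrator then tosses a coin and announces which qubit to keep. The other is dropped, and its angle is never used. The $k$ kept qubits are fused into one.
2. **Rounds.** For $i=1,\dots,r$, the machine builds two blocks and reports their signs. The integrator then selects one block at random for testing. The machine measures it in the $X$ basis and reports $x_i\in\{\pm1\}$. The integrator privately records $Y_i=x_i\cos\varphi_i$, where $\varphi_i$ is that block's angle. The $r$ untested blocks are fused into one qubit.
3. **Finish.** If $\sum_iY_i\ge r/4$, the integrator sends the correction for the fused qubit. Otherwise it sends a uniformly random pair $(b,\Delta)$.

The protocol uses $4kr$ pulses. An honest machine that fuses as it goes needs five qubits.

**Theorem 2.** *Let $L=\lceil\lambda\rceil$. The protocol realizes RSP with error at most*

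$$6r\,e^{-k/L^4}+e^{-r/32}.$$

*Taking $r=\lceil32\ln(2/\varepsilon)\rceil$ and $k=\lceil L^4\ln(12r/\varepsilon)\rceil$ gives error at most $\varepsilon$ with $O(\lambda^4\log^2(1/\varepsilon))$ pulses.*

*Proof.* **Correctness.** The characteristic function of $p_1$ is the autocorrelation of $\hat g$, so it vanishes at nonzero integers. Honest block angles are therefore independent and uniform. The $Y_i\in[-1,1]$ are independent, with mean $\mathbb E\cos^2\varphi_i=1/2$. By Hoeffding's inequality, the test fails with probability at most $e^{-r/32}$. When it passes, the output is exact.

**Security.** Replace each pulse by a rotor with charge in $\{0,\dots,L\}$, using Lemma 1. The simulator holds the rotors, so it can postpone measuring them.

*Step 1: The kept charges lie in a thin spherical shell.* Let $h(n)=(n-L/2)^2\in[0,L^2/4]$. In one block, let $n_j$ and $n_j'$ be the kept and dropped charges of pair $j$, and put

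$$D=\sum_{j=1}^k\big(h(n_j)-h(n_j')\big).$$

Nothing acts on a rotor between its creation and the end of the block. To compute the distribution of $D$, we may therefore imagine each charge being measured as soon as it is created. The $j$-th coin is tossed after both charges of pair $j$ exist. The partial sums of $D$ then form a martingale with increments bounded by $L^2/4$. Azuma's inequality gives, for any state at the start of the block,

$$\Pr\big[|D|\ge k/2\big]\le2e^{-2k/L^4}.$$

At the end of each block, the simulator performs only the two-outcome test $|D|<k/2$, and gives up if it fails. Each test costs less than $3e^{-k/L^4}$ in trace distance. There are $2r$ blocks, which accounts for the first error term.

*Step 2: Each block becomes a two-level rotor.* The simulator now measures the dropped charges. This is invisible to the adversary, because their angles are never used. With $A=\sum_jh(n_j')$ known, the kept charge vector lies in

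$$S=\Big\{\mathbf n:\ \Big|\sum_jh(n_j)-A\Big|<k/2\Big\}.$$

For any signs $s$, the restriction of $\sum_jh(n_j)$ to a line $\mathbf n_0+ts$ is a quadratic $Q(t)$ with leading coefficient $k$. For integers $t_1<t_2<t_3$, the chord through $Q(t_1)$ and $Q(t_3)$ exceeds $Q$ at $t_2$ by

$$k(t_2-t_1)(t_3-t_2)\ge k.$$

The three values cannot all lie in an open interval of length $k$. So $S$ meets each line in at most two points. By Lemma 2, the block becomes a rotor whose gap is known before the test coin is tossed.

*Step 3: Passing the test forces an untested block of gap 1.* The simulator measures the phase of each tested rotor and computes $Y_i$. Let $I_i$ indicate that the untested block of round $i$ has gap at least 2. Set $I_i=Y_i=0$ if the simulator has given up. We claim that

$$\mathbb E\big[I_ie^{Y_i/4}\,\big|\,\text{earlier rounds}\big]\le e^{1/32}. \tag{3}$$

Condition further on the two gaps of round $i$. If either gap is 1, then $I_i=0$ with probability at least $1/2$, and the expectation is at most $e^{1/4}/2<1$.

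Otherwise the tested rotor has gap $d\ge2$. Its phase POVM is unchanged under $\varphi\mapsto\varphi+2\pi/d$, and $x_i$ is produced without access to the outcome. Given $x_i$, the distribution of $\varphi_i$ therefore has the same symmetry, so $\mathbb E\,Y_i=0$. Since $|Y_i|\le1$, convexity gives $\mathbb E\,e^{Y_i/4}\le\cosh(1/4)\le e^{1/32}$. This proves (3).

Multiplying (3) over the rounds and applying Markov's inequality gives

$$\Pr\Big[I_1=\dots=I_r=1\ \text{ and }\ \sum_iY_i\ge r/4\Big]\le e^{-r/16}e^{r/32}=e^{-r/32}.$$

The simulator gives up on this event, which accounts for the second error term.

*Step 4: The final message.* If the test fails, the simulator sends a uniform pair, as the integrator would. Otherwise the untested charges lie in $\prod_i\{0,d_i\}$, with some $d_i=1$. Along any line of the final fusion, that coordinate changes by $\pm1$ at each step. The line therefore meets this set in at most two points, and they are adjacent. Lemma 2 gives a gap-1 rotor, and Lemma 3 simulates the correction exactly. ∎

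Step 1 follows the quantum sampling method of Bouman and Fehr [26]. Step 2 borrows Behrend's idea of using a sphere to avoid three collinear lattice points [27].

### 4.3 Imperfect Controllers

Gain errors and linear distortion are already included in (1), as is noise that does not depend on $a$. We now allow faults that depend on $a$ in any way. Let each honest pulse act as an isometry $U'(a)$, chosen adaptively by the adversary. It may write into leakage registers that the adversary receives.

**Theorem 3.** *Let $\lambda<2$, $\beta=2-\lambda$ and $\gamma>0$. Suppose that for each pulse there is an evolution $U$ of the form (1), possibly using ancillas in a fixed state, with*

$$\mathbb E_{a\sim p_\beta}\|U'(a)-U(a)\|^2\le\tfrac12-\gamma$$

*in operator norm. Apply wound pulses to $k$ qubits, fuse them and send the correction. This satisfies the security condition of RSP with error at most $2e^{-\gamma^2k}$.*

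*Proof.* Apply Lemma 1 to $U'$, and let $\Pi$ project onto charges outside $\{0,1\}$. Lemma 1 also gives $\Pi\,gU\psi=0$. Hence, for every input $\psi$,

$$\|\Pi\,gU'\psi\|^2=\|\Pi\,g(U'-U)\psi\|^2\le\tfrac12-\gamma.$$

This bound holds conditionally on all earlier charges. By the Azuma–Hoeffding inequality, more than half of the $k$ charges lie in $\{0,1\}$, except with probability $e^{-2\gamma^2k}$. The simulator tests this property, at a cost of $2e^{-\gamma^2k}$.

Any two vectors with this property share a coordinate in which both lie in $\{0,1\}$. If they are distinct and on the same line, they must be adjacent. Each line thus contains at most two such vectors, and Lemmas 2 and 3 complete the simulation. ∎

In particular, consider a source that leaks coherently on every use. It can be made secure if its purified output is within a fixed norm distance below $1/\sqrt2$ of $|+_\theta\rangle|\mathrm{junk}\rangle$ for all $\theta$. This is the state preparation case of the question in [17].

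Theorem 3 also permits a bounded amplitude. Whenever $|a|>4\pi/\beta$, let the controller emit $a \bmod 2\pi$ instead. Honest qubits are unaffected. By Chebyshev's inequality this happens with probability at most $1/16$, so the theorem applies with $\gamma=1/4$.

## 5 Quantum Supply Chain Guarantees

### 5.1 Protection of IP and Results

**Corollary 1.** *Suppose one of the $m$ controllers is honest and (1) holds for a known finite $\lambda$. Then every BQP computation can be run with the privacy and verification of Fact 1. For $\lambda<2$, the error is $\eta(N)$ with $N|V|$ pulses. In general, it is $\eta(N)+N|V|\varepsilon$ with $O(N|V|\lambda^4\log^2(1/\varepsilon))$ pulses.*

*Proof.* Replace each RSP call in Fact 1 using Theorem 1 or Theorem 2, and add the errors. ∎

Subject to the coupling bound, this covers the four attack classes of [1], even when they are combined. Hardware disturbances and pulses injected by peripherals or firmware are part of $H_0$. False calibration, corrupted readout and malicious back-end compilation or scheduling are other actions of the machine. Up to the stated error, none of them can reveal the user's circuit, input or output beyond the public parameters, or cause a wrong result to be accepted.

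### 5.2 Side Channels on the Honest Line

**Corollary 2.** *Suppose the adversary also observes every honest area with independent Gaussian noise of known standard deviation $\sigma>0$. Then RSP with error $\varepsilon$ needs only $\mathrm{poly}(\lambda,1/\sigma,\log(1/\varepsilon))$ pulses.*

*Proof.* The observation can be produced by translating a Gaussian wave packet by $a$ and measuring its position. The packet has momentum variance $1/(4\sigma^2)$. Restricting its momentum to $[-v/2,v/2]$ changes it by at most $\sqrt2\,e^{-v^2\sigma^2/4}$ in trace distance. On the restricted space, translation is a coupling of width $v$.

Use Theorem 2 with bound $\lambda+v$ and error $\varepsilon/2$. If it takes $M$ pulses, the restriction adds at most $\sqrt2\,Me^{-v^2\sigma^2/4}$ to the error. Since $M$ is polynomial in $\lambda+v$ and $\log(1/\varepsilon)$, this is below $\varepsilon/2$ for some $v=O(\sigma^{-1}\sqrt{\log(M/\varepsilon)})$. ∎

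### 5.3 Limits on Defense Strategies

We state the lower bounds for one controller. Parts (b) and (c) apply to all interactive protocols with a bounded number of pulses in which the machine's messages are digital.

**Theorem 4.**

*(a) Let $\lambda<2$. If the protocol of Theorem 1 has zero error with some area distribution $\mu$, then $\mathbb E_\mu a^2\ge\pi^2/(2-\lambda)^2$.*

*(b) If $\lambda\ge2$, no protocol realizes RSP with zero error.*

*(c) If $\lambda>1$, every protocol with error at most $1/16$ uses at least $(\lambda-1)^2/(64\pi^2)$ pulses in the worst case.*

*Proof.* Each adversary below is independent of $\alpha$. Its simulated view is therefore a fixed channel applied to $|+_\alpha\rangle$.

**(a)** Put $\beta=2-\lambda$ and $\hat\mu(\omega)=\mathbb E\,e^{i\omega a}$. For any $|\nu|\le\lambda$, the adversary can obtain $|+_{\nu a}\rangle$. For an integer $j$, the operator $\mathbf 1_{b=0}\,e^{-ij\Delta}(X+iY)$ on its view has expectation $\frac12e^{-ij\alpha}\hat\mu(j+\nu)$. In the simulation, every expectation is a trigonometric polynomial in $\alpha$ of degree at most one. Taking all $j\ge2$ shows that $\hat\mu$ vanishes on $[\beta,\infty)$.

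What remains is a classical extremal problem [28], which has a short solution. Assume $\mathbb E\,a^2<\infty$. Then $\hat\mu$ is twice continuously differentiable, and $\hat\mu$ and $\hat\mu''$ vanish at all nonzero multiples of $\beta$. So both $\mu$ and the measure $a^2\mu$ are uniform modulo $2\pi/\beta$. For small $\tau>0$, let $J$ be the set of points within $\tau$ of an odd multiple of $\pi/\beta$. Uniformity gives

$$\mathbb E\,a^2=\mathbb E[a^2\mid a\in J]\ge(\pi/\beta-\tau)^2.$$

Now let $\tau\to0$.

**(b)** The adversary runs two independent honest machines, which needs coupling 2. It gives the integrator's messages to both and forwards the replies of the first. Given the integrator's coins, the two machines produce identical transcripts with probability $\sum_TP(T)^2>0$, where $P$ is the honest transcript distribution. The adversary recognizes this event, and by exact correctness it then holds $|+_\alpha\rangle^{\otimes2}$.

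An exact simulator would thus clone every $|+_\alpha\rangle$ with positive probability, which is impossible [29]. Indeed, each Kraus operator of the successful branch would map $|+_\alpha\rangle$ to a multiple of $|+_\alpha\rangle^{\otimes2}$. Three distinct inputs satisfy a linear relation with nonzero coefficients, while their tensor squares are linearly independent. All the multiples must therefore vanish.

**(c)** Let $v=\lambda-1$, and pad the protocol to exactly $M$ pulses. Put $z=M\pi^2/(8v^2)$. We show that $z\ge1/512$, so we may assume $z\le1$.

The adversary runs the honest machine. It uses the spare coupling to translate a pointer whose wave function is $g$ with bandwidth $v$. Measuring the pointers gives $a_j+\xi_j$, with independent $\xi_j\sim p_v$. It then calculates the state $\rho'$ that an honest machine would output, given these areas and the observed transcript. If that transcript would be impossible, it chooses $\rho'$ arbitrarily.

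Fix $\alpha$ and the integrator's coins. Let $\Psi$ be the purified final state of the honest run, including the transcript. Let $\Psi_\xi$ be the same state with the $j$-th area shifted by $\xi_j$. Write the rotations as $e^{-iaZ/2}$. By symmetry of $p_v$, we have $\mathbb E\,e^{-i\xi_jZ/2}=CI$, where

$$C=\mathbb E\cos(\xi_j/2)\ge1-\pi^2/(8v^2).$$

Independence gives $\mathbb E\langle\Psi|\Psi_\xi\rangle=C^M\ge1-z$. The mean trace distance between $\Psi$ and $\Psi_\xi$ is thus at most $\sqrt{2z}$. Passing to the outputs conditioned on the transcript costs at most a factor of two on average, by the triangle inequality. With correctness error $\varepsilon$, we obtain

$$\mathbb E\langle+_\alpha|\rho'|+_\alpha\rangle\ge1-\varepsilon-2\sqrt{2z}.$$

In the simulation, the classical description of $\rho'$ comes from measuring one copy of $|+_\alpha\rangle$. Take $\alpha$ uniform. A POVM element $q(I+\mathbf u\cdot\boldsymbol\sigma)$, followed by a guess with Bloch vector $\mathbf u'$, contributes

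$$\frac q2\Big(1+\frac{u_xu_x'+u_yu_y'}2\Big)\le\frac{3q}4$$

to the mean overlap, and the weights $q$ sum to one. Security therefore requires $1-\varepsilon-2\sqrt{2z}\le3/4+\varepsilon$. For $\varepsilon\le1/16$, this gives $z\ge1/512$. ∎

Part (c) also shows that both trust assumptions are needed for unconditional RSP. An adversary with unbounded coupling, or one who controls every controller, can mount this attack for every $\lambda$.

### 5.4 QoS Degradation and Remaining Risks

The guarantees have the following limits.

- **Availability.** A malicious part can always halt the machine. Sabotage leads to an abort instead of a wrong answer, but the spares and repair processes proposed in [1] are still needed.
- **Hardware IP.** We protect the user's computation. We do not protect fabrication recipes or physical coupling maps.
- **The coupling bound.** The protocols assume $\lambda$ and do not certify it. It must be established physically, for the honest line and everything coupled to it.
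- **Precision.** Zero error requires exact real areas. Under (1), rounding an area by at most $\tau$ adds at most $\lambda\tau$ of error per pulse.
- **Honest noise.** Noise in the machine never harms security, but it accumulates under fusion and can cause aborts. We do not give a fault-tolerant construction, and the constants in Theorem 2 are large.

## 6 Conclusions

We turned the qualitative threat landscape of the quantum supply chain into a model with provable defenses. One honest control line with finite coupling suffices for private and verified computation, even if every other part of the machine is malicious and acts during each pulse. Perfect state preparation is possible exactly when the coupling is less than twice its specified value. In that range a single wound pulse achieves it, with optimal mean-square area. For stronger coupling, the number of pulses at constant error lies between $\Omega(\lambda^2)$ and $O(\lambda^4)$. Closing this gap and adding fault tolerance remain open.
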